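\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Def}{Definition}[section]
\theoremstyle{definition}
\newtheorem{Rem}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\divg}{div}
\newcommand{\w}{\widetilde}
\newcommand{\R}{\mathbb{R}}
\newcommand{\n}{\nabla}
\newcommand{\e}{\varepsilon}
\newcommand{\T}{\mathrm{T}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\weak}{\rightharpoonup}

\title{A short proof of the homogenization formula for high-contrast columnar composites in a magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Camar-Eddine and Pater computed the effective conductivity of a non periodic columnar composite made of two high-contrast phases with non symmetric conductivities. We give a short and self-contained proof of their theorem. One pointwise estimate of the limit current yields both the three-dimensional and the transversal homogenization results, and the explicit formula comes from an affine solution of the conduction equation. The proof uses no previous homogenization theorem, no two-dimensional div-curl lemma and no transposed problem.
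\end{abstract}

\section{Introduction}

By the Hall effect~\cite{Hall}, a conductor in a magnetic field $h\in\R^3$ has a non symmetric conductivity. A simple model is $\alpha I_3+\beta\mathscr E(h)$, where $\mathscr E(h)x:=h\times x$. A composite of such conductors leads to the sequence of problems
\begin{equation}\label{Dir}
-\divg(\sigma_n\n u_n)=f\quad\text{in }\Omega,\qquad u_n\in H^1_0(\Omega).
\end{equation}

If $\sigma_n$ is uniformly bounded and coercive, the theories of Spagnolo~\cite{Spa} and of Murat and Tartar~\cite{MT} provide a limit problem of the same form. Without the upper bound, non local terms can arise in dimension three, as Fenchenko and Khruslov~\cite{FeKh} found for thin fibres. Briane~\cite{Br} showed that a weighted Poincar\'e-Wirtinger inequality excludes them in periodic media. In dimension two no such inequality is needed, by the compactness theorems of Briane and Casado-D\'iaz~\cite{BrCa} and of Briane and Manceau~\cite{BrMa}.

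Briane and Pater~\cite{BP} studied the influence of $h$ on high-contrast planar composites and on a periodic array of circular fibres. Camar-Eddine and Pater~\cite[Theorem~3.1]{CP} then treated columnar composites with arbitrary, non periodic cross sections, and expressed the effective matrix through that of the cross section. Their proof starts from the two-dimensional compactness theorem and its stability under transposition, which give correctors for the transposed transversal problem. They pass to the limit term by term, using a compactness lemma \cite[Lemma~3.1]{CP} and a two-dimensional div-curl lemma \cite[Lemma~2.1]{BP}. The axial component of the current requires a further computation.

We prove the same theorem from Rellich's theorem and the Lax-Milgram lemma. The argument rests on two observations. First, any limit potential $u$ and the associated limit current $\xi$ satisfy $|\xi|\le L|\n u|$ almost everywhere. By linearity, the effective law is then determined by three sequences of solutions with independent limit gradients. Second, two of these sequences can be taken independent of the axial variable, and the third one is explicit: it consists of affine functions.

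The ideas behind these observations have known sources. The comparison of a potential with its cell averages comes from \cite{Br,CP}, and the first half of our proof of Lemma~\ref{lem} is a shorter derivation of the case of \cite[Lemma~3.1]{CP} that we need. Obtaining correctors from the surjectivity of a limit operator is due to Murat and Tartar~\cite{MT}. Applying pointwise inequalities to differences of solutions is Tartar's method for monotone operators \cite[Chapter~11]{Tar}. The affine solution is an instance of the uniform field argument of the theory of composites, see Dvorak~\cite{Dv} and Milton \cite[Chapter~5]{Mil}. It also underlies the matrix transformation which \cite{CP} uses, after Grabovsky and Milton~\cite{GM}, in the periodic case only.

Section~\ref{not} fixes the setting. Section~\ref{gen} contains the theorem and its complete proof. In Section~\ref{per} we deduce the periodic result of~\cite{CP}.

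\subsection{General notations and definitions}\label{not}

\begin{itemize}
\item $(e_1,e_2,e_3)$ is the canonical basis of $\R^3$, $Y:=(-\frac12,\frac12)^3$ and $J:=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$.
\item For $\xi\in\R^3$ we set $\w\xi:=(\xi_1,\xi_2)^\T$, and $\w\n:=(\partial_1,\partial_2)^\T$. The upper left $2\times2$ block of a $3\times3$ matrix $\sigma$ is $\w\sigma$, and $|\sigma|$ is the operator norm.
\item $\w\Omega\subset\R^2$ is a bounded open set with Lipschitz boundary, and $\Omega:=\w\Omega\times(0,1)$. Functions on $\w\Omega$ are identified with functions on $\Omega$ independent of $x_3$.
\item $H^1_0$ is normed by $\|\n\cdot\|_{L^2}$, and $H^{-1}$ carries the dual norm.
\item $\mathcal M(\Omega)$ is the space of bounded Radon measures. For sequences bounded in $L^1(\Omega)$, weak-$*$ convergence in $\mathcal M(\Omega)$ is equivalent to convergence in $\mathscr D'(\Omega)$.
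\end{itemize}

\begin{Def}[\cite{BrCa,BrMa}]\label{HM}
An equi-coercive sequence $\w\sigma_n$ in $L^\infty(\w\Omega)^{2\times2}$ $H(\mathcal M(\w\Omega)^2)$-converges to $\w\sigma_*$ if the following holds for every $g\in H^{-1}(\w\Omega)$. The solutions $v_n\in H^1_0(\w\Omega)$ of $-\divg(\w\sigma_n\w\n v_n)=g$ converge weakly in $H^1_0(\w\Omega)$ to the solution $v$ of $-\divg(\w\sigma_*\w\n v)=g$, and $\w\sigma_n\w\n v_n\weak\w\sigma_*\w\n v$ weakly-$*$ in $\mathcal M(\w\Omega)^2$.
\end{Def}

Fix $h\in\R^3$. Let $\w\Omega_n$ be open subsets of $\w\Omega$, and put $\Omega_n:=\w\Omega_n\times(0,1)$ and $\theta_n:=|\Omega_n|/|\Omega|$. The conductivity is
\[
\sigma_n:=\alpha_nI_3+\beta_n\mathscr E(h),\qquad
(\alpha_n,\beta_n):=\begin{cases}(\alpha_1,\beta_1)&\text{in }\Omega\setminus\Omega_n,\\ (\alpha_{2,n},\beta_{2,n})&\text{in }\Omega_n,\end{cases}
\]
where the real constants satisfy $\alpha_{2,n}\ge\alpha_1>0$ and
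\begin{equation}\label{scal}
\theta_n\to0,\qquad\theta_n\alpha_{2,n}\to\alpha_2>0,\qquad\theta_n\beta_{2,n}\to\beta_2\in\R.
\end{equation}
The subscripts $1$ and $2$ always refer to the phases. We write $\sigma_i:=\alpha_iI_3+\beta_i\mathscr E(h)$ for $i=1,2$, and $\sigma_{2,n}$ for the value of $\sigma_n$ in $\Omega_n$. By \eqref{scal} there is a constant $K$ such that
\begin{equation}\label{K}
\sigma_n\lambda\cdot\lambda=\alpha_n|\lambda|^2\ge\alpha_1|\lambda|^2\quad(\lambda\in\R^3),\qquad|\sigma_n|\le K\alpha_n,\qquad\int_\Omega\alpha_n\dx\le K.
\end{equation}
Moreover,
\begin{equation}\label{split}
\sigma_n=\sigma_1+\chi_n\tau_n,\qquad\text{where}\quad\chi_n:=\theta_n^{-1}\mathbf 1_{\Omega_n},\quad\tau_n:=\theta_n(\sigma_{2,n}-\sigma_1)\to\sigma_2.
\end{equation}
Since $\alpha_2>0$, the matrix $\sigma_2$ is invertible. Discarding finitely many $n$, we assume that $\theta_n>0$ and that $\tau_n$ is invertible.

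\section{The non periodic case}\label{gen}

Let $\e_n>0$ tend to $0$, and let $\mathcal Q_n$ be the family of those cubes $\e_n(Y+k)$, $k\in\mathbb Z^3$, which are contained in $\Omega$. We assume that there are constants $c_n\to0$ and $c_0$ such that, for all $Q\in\mathcal Q_n$,
\begin{gather}
\int_Q\alpha_n\Big|v-\fint_Qv\Big|^2\dx\le c_n\int_Q\alpha_n|\n v|^2\dx\qquad\text{for all }v\in H^1(Q),\label{PW}\\
\fint_Q\alpha_n\dx\le c_0.\label{mass}
\end{gather}

\begin{Theo}[Camar-Eddine and Pater]\label{th}
Assume \eqref{scal}, \eqref{PW} and \eqref{mass}. There are a function $\theta\in L^\infty(\w\Omega)$ and a bounded coercive matrix-valued function
\[
\sigma_*=\begin{pmatrix}\w\sigma_*&p_*\\ q_*^\T&\alpha_*\end{pmatrix},
\]
independent of $x_3$, such that along a subsequence:
\begin{enumerate}
\item[$(a)$] $\chi_n\weak\theta$ weakly-$*$ in $\mathcal M(\Omega)$, and $\w\sigma_n$ $H(\mathcal M(\w\Omega)^2)$-converges to $\w\sigma_*$;
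\item[$(b)$] for every $f\in H^{-1}(\Omega)$, the solution $u_n$ of \eqref{Dir} converges weakly in $H^1_0(\Omega)$ to the solution $u\in H^1_0(\Omega)$ of $-\divg(\sigma_*\n u)=f$, and $\sigma_n\n u_n\weak\sigma_*\n u$ weakly-$*$ in $\mathcal M(\Omega)^3$.
\end{enumerate}
The remaining entries of $\sigma_*$ are
\begin{equation}\label{formula}
\left\{\begin{aligned}
p_*&=-\big[\beta_1I_2+\beta_2(\w\sigma_*-\w\sigma_1)\w\sigma_2^{-1}\big]J\w h,\\
q_*&=\big[\beta_1I_2+\beta_2\,\w\sigma_2^{-1}(\w\sigma_*-\w\sigma_1)\big]^\T J\w h,\\
\alpha_*&=\alpha_1+\theta\alpha_2+\beta_2^2\,\w\sigma_2^{-1}(\w\sigma_1+\theta\w\sigma_2-\w\sigma_*)\w\sigma_2^{-1}J\w h\cdot J\w h.
\end{aligned}\right.
\end{equation}
\end{Theo}

\begin{Rem}
In \cite{CP}, conditions \eqref{PW} and \eqref{mass} are imposed on all the cubes of the lattice; we need them only inside $\Omega$. The existence of the transversal limit $\w\sigma_*$, which \cite{CP} takes from \cite{BrMa,BP}, is obtained here in the course of the proof.
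\end{Rem}

We use the averaging operator
\[
M_n\zeta:=\sum_{Q\in\mathcal Q_n}\Big(\fint_Q\zeta\Big)\mathbf 1_Q.
\]
It satisfies $\int_\Omega(M_n\zeta)\varphi=\int_\Omega\zeta\,M_n\varphi$, and $M_n\varphi\to\varphi$ in $L^\infty(\Omega)$ for $\varphi\in\mathscr D(\Omega)$. Hence
\begin{equation}\label{M}
M_n\zeta_n-\zeta_n\to0\quad\text{in }\mathscr D'(\Omega)\qquad\text{whenever $\zeta_n$ is bounded in }L^1(\Omega).
\end{equation}
As $\chi_n\ge0$ has integral $|\Omega|$, we pass to a subsequence along which $\chi_n\weak\theta\ge0$ weakly-$*$ in $\mathcal M(\Omega)$. Then $\alpha_n\weak\alpha_1+\alpha_2\theta$ by \eqref{scal}. Since $M_n\alpha_n\le c_0$, property \eqref{M} gives
\begin{equation}\label{theta}
\alpha_1+\alpha_2\theta\le c_0.
\end{equation}
Thus $\theta$ is a bounded function. Like $\chi_n$, it does not depend on $x_3$.

\begin{Def}\label{adm}
A sequence $u_n$ in $H^1(\Omega)$ is admissible, with limit $(u,\xi)$, if
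\begin{enumerate}
\item[$(i)$] the energy $\int_\Omega\alpha_n|\n u_n|^2\dx$ is bounded and $\divg(\sigma_n\n u_n)$ does not depend on $n$;
\item[$(ii)$] $u_n\weak u$ weakly in $H^1(\Omega)$ and $\sigma_n\n u_n\weak\xi$ weakly-$*$ in $\mathcal M(\Omega)^3$.
\end{enumerate}
\end{Def}

Admissible sequences form a vector space, on which the limit is linear. By \eqref{K} and the Cauchy-Schwarz inequality, $(i)$ implies that $\sigma_n\n u_n$ is bounded in $L^1(\Omega)^3$. So every bounded sequence of $H^1(\Omega)$ satisfying $(i)$ has an admissible subsequence. The theorem will follow from the next estimate, which applies along any subsequence.

\begin{Lem}\label{lem}
Let $u_n$ be admissible with limit $(u,\xi)$, and put $L:=c_0K^2$. Then $\xi\in L^2(\Omega)^3$ and
\begin{equation}\label{key}
\alpha_1|\n u|^2\le\xi\cdot\n u,\qquad|\xi|^2\le L\,\xi\cdot\n u\qquad\text{a.e. in }\Omega.
\end{equation}
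In particular, $|\xi|\le L|\n u|$ a.e. in $\Omega$.
\end{Lem}

\noindent\textbf{Proof of Lemma~\ref{lem}.}
Put $\xi_n:=\sigma_n\n u_n$. By \eqref{K}, $\int_\Omega\alpha_n^{-1}|\xi_n|^2$ is bounded. The Cauchy-Schwarz inequality on each cube and \eqref{mass} give, for any $\zeta\in L^2(\Omega)$,
\[
\int_\Omega|M_n\zeta|^2\dx\le c_0\int_\Omega\alpha_n^{-1}|\zeta|^2\dx.
\]
Together with \eqref{M}, this shows that $\xi\in L^2(\Omega)^3$ and $M_n\xi_n\weak\xi$ weakly in $L^2$. Fix $\varphi\in\mathscr D(\Omega)$ and put $\zeta_n:=\xi_n\cdot\n\varphi$. For the same reason, $M_n\zeta_n\weak\xi\cdot\n\varphi$ weakly in $L^2$. Now
\[
\int_\Omega\zeta_nu_n\dx=\int_\Omega(M_n\zeta_n)\,u_n\dx+\int_\Omega\zeta_n(u_n-M_nu_n)\dx.
\]
The first term on the right tends to $\int_\Omega u\,\xi\cdot\n\varphi$ by Rellich's theorem. For large $n$ the closed cubes of $\mathcal Q_n$ cover the support of $\varphi$. So, by \eqref{PW}, the square of the second term is at most $c_n\int_\Omega\alpha_n^{-1}\zeta_n^2\int_\Omega\alpha_n|\n u_n|^2$, which tends to $0$. With $f:=-\divg\xi_n=-\divg\xi\in H^{-1}(\Omega)$, we obtain
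\begin{equation}\label{energy}
\begin{aligned}
\int_\Omega\varphi\,\alpha_n|\n u_n|^2\dx&=\langle f,\varphi u_n\rangle-\int_\Omega\zeta_nu_n\dx\\
&\longrightarrow\langle f,\varphi u\rangle-\int_\Omega u\,\xi\cdot\n\varphi\dx=\int_\Omega\varphi\,\xi\cdot\n u\dx.
\end{aligned}
\end{equation}
On the other hand, \eqref{K} gives, for every $\mu\in\R^3$,
\[
\alpha_n|\n u_n|^2\ge\alpha_1\big(2\mu\cdot\n u_n-|\mu|^2\big),\qquad
\alpha_n|\n u_n|^2\ge2\mu\cdot\xi_n-K^2\alpha_n|\mu|^2.
\]
Passing to the limit in $\mathscr D'(\Omega)$ with \eqref{energy} and \eqref{theta}, we get
\[
\xi\cdot\n u\ge\alpha_1\big(2\mu\cdot\n u-|\mu|^2\big),\qquad\xi\cdot\n u\ge2\mu\cdot\xi-L|\mu|^2\qquad\text{a.e. in }\Omega.
\]
The suprema over $\mu\in\mathbb Q^3$ give \eqref{key}.\qed

\bigskip
\noindent\textbf{Proof of Theorem~\ref{th}.}
We construct three admissible sequences with linear limit potentials, and then compare every admissible sequence with them.

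\medskip
\noindent\textit{First step:} Two transversal correctors.
If $v\in H^1(\w\Omega)$, the current $\sigma_n\n v$ is independent of $x_3$ and its first two components are $\w\sigma_n\w\n v$. Hence $\divg(\sigma_n\n v)=\divg(\w\sigma_n\w\n v)$, and Lemma~\ref{lem} applies to solutions of the transversal equation.

For $g\in H^{-1}(\w\Omega)$, let $T_ng\in H^1_0(\w\Omega)$ solve $-\divg(\w\sigma_n\w\n T_ng)=g$. Its energy is $\langle g,T_ng\rangle$, so $\|T_n\|\le\alpha_1^{-1}$ and the energy is bounded. Since $H^{-1}(\w\Omega)$ is separable, a diagonal extraction gives a bounded linear operator $T$ such that $T_ng\weak Tg$ weakly in $H^1_0(\w\Omega)$ for all $g$. For each $g$, some subsequence of $T_ng$ is admissible, with a limit $(Tg,\xi)$ independent of $x_3$ and satisfying $-\divg\w\xi=g$. By \eqref{key},
\[
\|g\|^2_{H^{-1}(\w\Omega)}\le\int_{\w\Omega}|\xi|^2\le L\int_{\w\Omega}\w\xi\cdot\w\n Tg=L\,\langle g,Tg\rangle.
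\]
By the Lax-Milgram lemma, $T$ maps $H^{-1}(\w\Omega)$ onto $H^1_0(\w\Omega)$.

For $i=1,2$, let $v_n^i\in x_i+H^1_0(\w\Omega)$ solve $\divg(\w\sigma_n\w\n v_n^i)=0$. Testing with $v_n^i-x_i$ and using \eqref{K}, we have
\begin{equation}\label{harm}
\int_\Omega\alpha_n|\n v_n^i|^2\dx=\int_\Omega\sigma_n\n v_n^i\cdot e_i\dx\le K^{3/2}\Big(\int_\Omega\alpha_n|\n v_n^i|^2\dx\Big)^{1/2}.
\end{equation}
So the energy is bounded and, along a subsequence, $v_n^i\weak v^i\in x_i+H^1_0(\w\Omega)$. Choose $g^i$ with $Tg^i=x_i-v^i$. After a last extraction, $v_n^i+T_ng^i$ is admissible with a limit $(x_i,\eta^i)$, where $\eta^i$ is independent of $x_3$. The subsequence is now fixed.

\medskip
\noindent\textit{Second step:} An affine corrector.
Put $\ell_n:=\tau_n^{-1}e_3$, which tends to $\ell:=\sigma_2^{-1}e_3$. By \eqref{split},
\[
\sigma_n\ell_n=\sigma_1\ell_n+\chi_ne_3.
\]
This field is divergence free because $\chi_n$ is independent of $x_3$. Hence $\ell_n\cdot x$ is admissible, with limit $(\ell\cdot x,\sigma_1\ell+\theta e_3)$. Since $e_3\cdot\ell=\sigma_2\ell\cdot\ell>0$, the vectors $e_1,e_2,\ell$ form a basis. We define $\sigma_*$ by
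\begin{equation}\label{def}
\sigma_*e_1:=\eta^1,\qquad\sigma_*e_2:=\eta^2,\qquad\sigma_*\ell:=\sigma_1\ell+\theta e_3.
\end{equation}
For each $\lambda\in\R^3$, a linear combination of the three correctors is an admissible sequence $w_n^\lambda$ with limit $(\lambda\cdot x,\sigma_*\lambda)$, and $\partial_3w_n^\lambda$ is a constant tending to $\lambda_3$. By Lemma~\ref{lem}, $\sigma_*\lambda\cdot\lambda\ge\alpha_1|\lambda|^2$ and $|\sigma_*\lambda|\le L|\lambda|$ a.e. So $\sigma_*$ and $\w\sigma_*$ are bounded and coercive.

\medskip
\noindent\textit{Third step:} The effective law.
Let $u_n$ be admissible along any further subsequence, with limit $(u,\xi)$. Lemma~\ref{lem} applied to $u_n-w_n^\lambda$ gives
\[
|\xi-\sigma_*\lambda|\le L\,|\n u-\lambda|\qquad\text{a.e. in }\Omega.
\]
Outside one null set this holds for all $\lambda\in\mathbb Q^3$, hence for all $\lambda\in\R^3$. Taking $\lambda=\n u(x)$, we find
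\begin{equation}\label{law}
\xi=\sigma_*\n u\qquad\text{a.e. in }\Omega.
\end{equation}
The solutions of \eqref{Dir} have energy $\langle f,u_n\rangle\le\alpha_1^{-1}\|f\|^2_{H^{-1}(\Omega)}$, so each of their subsequences has an admissible subsequence. By \eqref{law}, its limit is $(u,\sigma_*\n u)$, where $u$ is the unique solution in $H^1_0(\Omega)$ of $-\divg(\sigma_*\n u)=f$. This proves $(b)$. The same reasoning applied to $T_ng$ gives $\sigma_n\n T_ng\weak\sigma_*\n Tg$. The first two components read $\w\sigma_n\w\n T_ng\weak\w\sigma_*\w\n Tg$, whence $-\divg(\w\sigma_*\w\n Tg)=g$. This proves $(a)$.

\medskip
\noindent\textit{Fourth step:} The formula.
By \eqref{split} we have $e_3\cdot\tau_n^{-1}(\sigma_n-\sigma_1)\n w_n^\lambda=\chi_n\,\partial_3w_n^\lambda$. In the limit,
\[
e_3\cdot\sigma_2^{-1}(\sigma_*-\sigma_1)\lambda=\theta\lambda_3\qquad\text{for all }\lambda\in\R^3.
\]
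In terms of $N:=\sigma_*-\sigma_1-\theta\sigma_2$, this identity and the last equality of \eqref{def} read
\begin{equation}\label{rel}
N^\T\sigma_2^{-\T}e_3=0,\qquad N\sigma_2^{-1}e_3=0.
\end{equation}
These relations determine $N$ from its block $\w N=\w\sigma_*-\w\sigma_1-\theta\w\sigma_2$. Indeed, put $\kappa:=J\w h$, $p:=\beta_2\w\sigma_2^{-1}\kappa$ and $q:=\beta_2\w\sigma_2^{-\T}\kappa$. Since
\[
\sigma_i=\begin{pmatrix}\w\sigma_i&-\beta_i\kappa\\ \beta_i\kappa^\T&\alpha_i\end{pmatrix}\qquad(i=1,2),
\]
the vectors $\sigma_2\binom p1$ and $\sigma_2^\T\binom{-q}1$ are multiples of $e_3$. So \eqref{rel} gives $N\binom p1=0$ and $N^\T\binom{-q}1=0$, that is,
\[
N=\begin{pmatrix}\w N&-\w Np\\ q^\T\w N&-q\cdot\w Np\end{pmatrix}.
\]
Adding $\sigma_1+\theta\sigma_2$ and using $\w\sigma_2p=\w\sigma_2^\T q=\beta_2\kappa$, we obtain
\[
p_*=-\beta_1\kappa-(\w\sigma_*-\w\sigma_1)p,\qquad
q_*=\beta_1\kappa+(\w\sigma_*-\w\sigma_1)^\T q,\qquad
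\alpha_*=\alpha_1+\theta\alpha_2-q\cdot\w Np.
\]
This is \eqref{formula}, and the proof of Theorem~\ref{th} is complete.\qed

\section{The periodic case}\label{per}

The periodic case has a separate proof in \cite[Proposition~2.1]{CP}, based on \cite{Br} and on the theory of exact relations. It is also a direct consequence of \eqref{law}.

Suppose that $\sigma_n(x)=\Sigma_n(x/\e_n)$, where $\Sigma_n$ is $Y$-periodic and equals $\sigma_{2,n}$ on a cylinder $\omega_n\subset Y$ parallel to $e_3$ and $\sigma_1$ on $Y\setminus\omega_n$. Let $a_nI_3$ be the symmetric part of $\Sigma_n$. For $\lambda\in\R^3$, let $W_n^\lambda\in H^1_{\rm loc}(\R^3)$ solve $\divg(\Sigma_n\n W_n^\lambda)=0$, with $W_n^\lambda-\lambda\cdot y$ periodic and of zero mean. Set $(\sigma_n)_*\lambda:=\int_Y\Sigma_n\n W_n^\lambda$.

\begin{Prop}
Assume \eqref{scal}, and assume that there are constants $C_n$ with $\e_n^2C_n\to0$ and
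\[
\int_Ya_n\Big|V-\int_YV\Big|^2\le C_n\int_Ya_n|\n V|^2\qquad\text{for all }V\in H^1(Y).
\]
Then Theorem~\ref{th} applies with $\theta=1$. Along its subsequence $(\sigma_n)_*\to\sigma_*$, so $\sigma_*$ is constant.
\end{Prop}

\noindent\textbf{Proof.}
Rescaling gives \eqref{PW} with $c_n=\e_n^2C_n$. Since $|\partial\Omega|=0$, counting cubes gives $|\omega_n|/\theta_n\to1$. Hence $\int_Ya_n$ is bounded, which is \eqref{mass}, and $\theta=1$ by \eqref{M}.

As in \eqref{harm}, the identity $\int_Ya_n|\n W_n^\lambda|^2=\int_Y\Sigma_n\n W_n^\lambda\cdot\lambda$ bounds the cell energy. So $u_n(x):=\e_nW_n^\lambda(x/\e_n)$ satisfies condition $(i)$ of Definition~\ref{adm} and converges weakly to $\lambda\cdot x$ in $H^1(\Omega)$. By \eqref{law}, $\sigma_n\n u_n\weak\sigma_*\lambda$. The average of $\sigma_n\n u_n$ over each cube of $\mathcal Q_n$ is $(\sigma_n)_*\lambda$, and \eqref{M} yields $(\sigma_n)_*\lambda\to\sigma_*\lambda$.\qed

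\end{document}
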